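\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}[definition]{Remark}
\theoremstyle{plain}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{corollary}[definition]{Corollary}

\newcommand{\IQ}{\mathbb{Q}}
\newcommand{\IP}{\mathbb{P}}
\newcommand{\IE}{\mathbb{E}}
\newcommand{\M}{\overline{M}}
\newcommand{\mo}{\overline{M}_{0,n}}
\newcommand{\git}{(\IP^1)^n/\!/SL_2}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\run}{run}

\begin{document}

\title{On Log Canonical Rings of the Moduli Space of Stable Pointed Rational Curves}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

Let $K$ be the canonical class of $\mo$ and $D$ its boundary. We prove that the section ring of $mK+bD$ is generated in degree one, for every $n$ and all positive integers $m,b$ with $b\le 2m$. Consequently each of the log canonical models found by Simpson is embedded, as a projectively normal and arithmetically Cohen--Macaulay variety, as soon as the denominator of $\alpha$ is cleared from $K+\alpha D$. The range is optimal: if $b>2m$, the degrees of the generators grow at least linearly with $n$.

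\section{Introduction}

The Hassett--Keel program asks how the log canonical model of a moduli space of stable curves changes as the coefficient $\alpha$ of the boundary decreases [HH]. In genus zero the answer is known. Assuming Fulton's conjecture for symmetric divisors, Simpson [Si] showed that for $\frac2{n-1}<\alpha\le1$ the models are Hassett's spaces of curves with equal weights, followed by the quotient $\git$. The assumption was removed by Fedorchuk and Smyth [FS], Alexeev and Swinarski [AS], and Kiem and Moon [KiM]. Hassett's spaces with unequal weights were obtained from other divisors in [AS, Fe1, Mo].

These theorems identify the Proj of the ring
$$R_n(m,b)=\bigoplus_{r\ge0}H^0\big(\mo,\,r(mK+bD)\big),\qquad \alpha=b/m,$$
so they describe only sufficiently high multiples of $K+\alpha D$. General results on adjoint bundles require a free ample line bundle to start from, and a multiple which grows with the dimension [EL, BL]. We show that no further multiple is needed: \emph{the ring $R_n(m,b)$ is generated in degree one for all $n$ if and only if $b\le2m$.} For example, if $m\ge2$ and $n\ge4m$, the pluricanonical forms of weight $m$ with simple poles along $D$ generate the homogeneous coordinate ring of Hassett's space with weights $1/(2m-1)$.

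Generation in degree one was known at the two ends of Simpson's interval. At $\alpha=1$ it is due to Keel and Tevelev [KT], who also found the relations. For the last model $\git$ it is Kempe's theorem of 1894; see [HMSV]. The range $1\le\alpha\le2$ can be deduced from the work of Eur, Fink and Larson [EFL]. The vanishing theorems of [KT] also allow one to add a nef divisor to $K+D$, but such sums are ample and define no contraction. The main new cases are therefore the Hassett spaces lying strictly between $\mo$ and $\git$.

The proof makes the diagonal in the square of the model into a log canonical center. Deducing projective normality from a vanishing theorem for the diagonal is a familiar strategy [BEL, HT, LPP]. The difficulty here is to find the required divisor in the smallest possible degree. We construct it from random coordinate systems and weighted graphs. The use of weighted graphs adapted to a tree to produce sections on $\mo$ follows Fedorchuk [Fe2].

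Section 2 gives the criterion for generation in degree one, and section 3 reduces each interval of $\alpha$ to a single divisor. In section 4 we state the main theorem and treat the weights $1/k$ with $k\ge4$. Section 5 covers the other values $\alpha\le2$, and section 6 deals with $\alpha>2$. We work over $\mathbb C$.

\section{Preliminaries}

We use the following case of the vanishing theorem for quasi-log varieties.

\begin{theorem}[{[Am], Theorem 4.4; [Fu], Theorem 6.3.5}]\label{van}
Let $Z$ be a smooth projective variety, $B$ an effective $\IQ$-divisor, and $L$ a Cartier divisor with $L-K_Z-B$ ample. Let $V$ be a log canonical center of $(Z,B)$, and suppose that $(Z,B)$ is log canonical in a neighborhood of $V$. Then $H^0(Z,L)\to H^0(V,L|_V)$ is surjective.
\end{theorem}

In this section $Y$ is a smooth projective variety of dimension $d$, and $\Delta\subset Y\times Y$ is the diagonal. For a divisor $G$ on $Y$ put $G^{(2)}=\mathrm{pr}_1^*G+\mathrm{pr}_2^*G$.

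\begin{definition}
A $\IQ$-divisor $W$ on $Y$ is \emph{diagonal} if for every $y\in Y$ there is an effective $\IQ$-divisor $B$ on $Y\times Y$ such that
\begin{enumerate}
\item $(W-K_Y)^{(2)}-B$ is ample;
\item $B$ has multiplicity at least $d$ along $\Delta$;
\item $(Y\times Y,B)$ is log canonical near $(y,y)$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{gen}
Let $W$ be diagonal, and let $L$ be a nef Cartier divisor with $L-W$ nef. Then $\bigoplus_{r\ge0}H^0(Y,rL)$ is generated in degree one.
\end{lemma}

\begin{proof}
Fix $r\ge1$ and put $\mathcal L=\mathrm{pr}_1^*L+\mathrm{pr}_2^*(rL)$. Choose finitely many divisors $B_i$ as in the definition whose log canonical loci cover $\Delta$. For a small ample $\IQ$-divisor $H$, each class $\mathcal L-K_{Y\times Y}-B_i-H$ is ample. Adding a general effective $\IQ$-divisor of this class to $B_i$, we may assume that every $B_i$ is $\IQ$-linearly equivalent to $\mathcal L-K_{Y\times Y}-H$.

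Choose $N$ so that the $NB_i$ are integral and linearly equivalent, and let $NB$ be a general member of the linear system they span. On a log resolution of this system, the fixed part is at most the pullback of each $NB_i$, and the free part is smooth and transverse by Bertini's theorem. Hence $(Y\times Y,B)$ is log canonical near $\Delta$. Since $B$ has multiplicity at least $d$ along $\Delta$, blowing up $\Delta$ shows that it is a log canonical center. By Theorem \ref{van}, the map $H^0(L)\otimes H^0(rL)\to H^0((r+1)L)$ is onto.
\end{proof}

The next statement replaces the condition on singularities by an inequality between divisors on $Y$. For a birational map $u=(u_1,\dots,u_d):Y\dashrightarrow\mathbb G_m^d$, set
$$\eta_u=d\log u_1\wedge\dots\wedge d\log u_d,\qquad
\Theta_u=\dv\eta_u+\frac12\sum_{i=1}^d|\dv u_i|,$$
where $|\dv u_i|$ is the sum of the divisors of zeros and of poles of $u_i$.

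\begin{proposition}\label{crit}
Suppose that for each $y\in Y$ there are a $\IQ$-divisor $F\sim_\IQ W$ whose support misses $y$, a rational convex combination $\Theta$ of divisors $\Theta_u$, and an effective ample $\IQ$-divisor $H$, such that $F-\Theta\ge H$. Then $W$ is diagonal.
\end{proposition}

\begin{proof}
We use primes for the second factor of $Y\times Y$. Let $P_i$ be the polar divisor of $u_i$, and put
$$\Gamma_u=\sum_{i=1}^d\big(\dv(u_i-u_i')+P_i^{(2)}\big).$$
Each summand is effective and contains $\Delta$. The rational bicanonical form
$$\Omega=(\eta_u\wedge\eta_u')^{\otimes2}\prod_{i=1}^d\frac{u_iu_i'}{(u_i-u_i')^2}$$
satisfies $-\frac12\dv\Omega=\Gamma_u-\Theta_u^{(2)}$ on $Y\times Y$. The discrepancies of this pair are the orders of $\Omega$ divided by two, so they can be computed on the birational model $(\IP^1\times\IP^1)^d$. There the pair is a product. The boundary of each factor is the diagonal plus one half of the four lines $u_i,u_i'\in\{0,\infty\}$, which is log canonical. Thus all discrepancies of $(Y\times Y,\Gamma_u-\Theta_u^{(2)})$ are at least $-1$.

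Let $\Gamma$ be the convex combination of the $\Gamma_u$ corresponding to $\Theta$. The same bound on discrepancies holds for $\Gamma-\Theta^{(2)}\sim_\IQ-K_{Y\times Y}$. Take $B=\Gamma+(F-\Theta-H)^{(2)}$. It is effective, it has multiplicity at least $d$ along $\Delta$, and $(W-K_Y)^{(2)}-B\sim_\IQ H^{(2)}$. Near $(y,y)$ we have $B\le\Gamma-\Theta^{(2)}$, so it is log canonical there.
\end{proof}

\section{Weighted Stable Curves}

The components $D_I$ of $D$ correspond to the splits $I|I^c$ of $[n]=\{1,\dots,n\}$ with at least two elements on each side. Let $D_j$ be the sum of those whose smaller side has $j$ elements. With $\psi=\sum\psi_i$ we have $K=\psi-2D$.

A \emph{weighting} of a finite set assigns a rational number $w_{ij}$, of either sign, to each unordered pair of distinct elements. The \emph{degree} of $i$ is $\sum_jw_{ij}$, and $w(S)$ is the total weight of the pairs inside $S$. Suppose that all degrees of a weighting of $[n]$ equal $2t$. Summing the standard relations $\psi_i+\psi_j\sim\sum_{i\in I,\,j\notin I}D_I$ with these weights gives
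\begin{equation}\label{cut}
t\psi\sim_\IQ\sum f(I)D_I,\qquad f(I)=t|I|-w(I).
\end{equation}
Here $f(I)$ is half the total weight of the pairs separated by the split.

For $1\le k<\lfloor n/2\rfloor$, let $Y=Y_k$ be Hassett's space with all weights $1/k$ [Ha]. It is smooth and projective, and there is a birational morphism $\rho:\mo\to Y$, which is an isomorphism for $k\le2$. The components of $E=Y\setminus M_{0,n}$ are the images of the $D_I$ for which $I$ is a pair, or for which both sides have more than $k$ elements. We keep the notation $D_I$ for these images.

\begin{theorem}[{[Si], [FS], [AS]}]\label{known}
If $\frac2{k+2}<\alpha\le\frac2{k+1}$, then $K_Y+\alpha E$ is ample, and
$$K+\alpha D-\rho^*(K_Y+\alpha E)=\sum_{j=3}^k(j-2)\Big(1-\frac{(j+1)\alpha}2\Big)D_j$$
is effective and $\rho$-exceptional.
\end{theorem}

For $b/m$ in this interval, $R_n(m,b)$ is therefore the section ring of the ample divisor $L=mK_Y+bE$. On $Y$ put $W_l=\frac{l+1}2K_Y+E$. Then $W_k$ is ample, $W_{k+1}$ is nef, and
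\begin{equation}\label{dec}
L=\big((k+2)b-2m\big)W_k+\big(2m-(k+1)b\big)W_{k+1}.
\end{equation}
The first coefficient is a positive integer and the second is nonnegative, so $L-W_k$ is nef. Lemma \ref{gen} gives:

\begin{corollary}\label{red}
If $W_k$ is diagonal on $Y_k$, then $R_n(m,b)$ is generated in degree one whenever $\frac2{k+2}<\frac bm\le\frac2{k+1}$.
\end{corollary}

\section{Diagonal Divisors}

\begin{theorem}[Main Theorem]\label{main}
Let $n\ge4$, let $m,b$ be positive integers, and put $\alpha=b/m$.
\begin{enumerate}
\item If $\alpha\le2$, then $R_n(m,b)$ is generated in degree one.
\item If $\frac2{n-1}<\alpha\le1$, then the moving part of $|mK+bD|$ is free and maps $\mo$ onto its log canonical model. The image is projectively normal and arithmetically Cohen--Macaulay. It is $Y_k$ if $\frac2{k+2}<\alpha\le\frac2{k+1}$ with $k<\lfloor n/2\rfloor$, and it is $\git$ otherwise.
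\item If $\alpha>2$ and $n\ge8$, then every set of homogeneous generators of $R_n(m,b)$ has an element of degree at least $\lfloor n/4\rfloor/(2b-4m)$.
\end{enumerate}
\end{theorem}

Most of the work lies in the following proposition, which occupies this section.

\begin{proposition}\label{key}
If $k\ge4$ and $n\ge2k+2$, then $W_k$ is diagonal on $Y_k$.
\end{proposition}

Fix such $k,n$ and a point $y\in Y_k$. Put
$$t=\frac{k+1}2,\qquad \varphi(s)=ts-\binom s2=k+\frac{(s-2)(k-s)}2.$$
Lift $y$ to a stable curve and degenerate it to a curve with trivalent dual tree. Each edge or leg of the tree divides $[n]$ into two sides. The maximal sides with at most $k$ elements are called \emph{clusters}. They partition $[n]$, because $n>2k$. Collapsing each cluster to a leaf gives a trivalent tree $\mathcal T$ whose internal edges have more than $k$ points on both sides. If a component $D_I$ of $E$ contains $y$, then $I$ is a pair inside a cluster or a side of an internal edge of $\mathcal T$.

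We choose an edge of $\mathcal T$, with sides $A$ and $C$, as follows.
\begin{itemize}
\item \emph{Type I.} If $\mathcal T$ has an internal edge, choose one.
\item \emph{Type II.} Otherwise there are exactly three clusters. Let $C$ be a largest one, and let $A=J_1\sqcup J_2$ be the union of the others. Then $|C|\ge4$ and $|A|\ge k+2\ge6$.
\end{itemize}
Cutting the edge leaves two rooted binary trees. The set of points below a vertex of either tree is called a \emph{piece}. A piece is a cluster, or else it is \emph{compound}: it has more than $k$ elements and is the disjoint union of two pieces.

Each piece has a random linear order. A cluster is ordered uniformly at random. For a compound piece, we order its two parts independently and toss a fair coin to decide which comes first. This distribution is invariant under reversal. In particular, in a piece with at least four elements, a given element is among the first two with probability at most $1/2$.

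For a subset $S$ of a piece, let $\tau(S)$ be the number of triples of consecutive elements of the piece which lie in $S$. Given a weighting of the piece, set
$$f(S)=t|S|-w(S),\qquad \hat g(S)=f(S)-|S|+\tau(S),\qquad g(S)=\IE\,\hat g(S).$$

\begin{lemma}\label{piece}
Every piece $P$ has a weighting with the following properties.
\begin{enumerate}
\item[(a)] Pairs inside a cluster have weight $1$, and $f(P')=k$ for every compound piece $P'\subseteq P$. The weighting is invariant under permutations of each cluster.
\item[(b)] If $S\subseteq P$ and $|S|\ge2$, then $g(S)\ge k-2$. If equality holds, then $S$ contains the last two elements of $P$ with positive probability.
\end{enumerate}
\end{lemma}

\begin{proof}
We argue by induction on $|P|$. Note that (a) implies $f(P)\ge k$ if $|P|\ge2$.

\medskip\noindent\textbf{case 1)} $P$ is a cluster, of size $j\le k$. For $|S|=s\ge2$,
$$g(S)=\varphi(s)-s+\frac{s(s-1)(s-2)}{j(j-1)}
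=k-2+(s-2)\Big(\frac{k-s-2}2+\frac{s(s-1)}{j(j-1)}\Big).$$
The last factor is nonnegative if $s\le k-2$ or $s=j$. Otherwise $s=k-1$ and $j=k$, and the factor is $\frac{k-2}k-\frac12\ge0$. The last assertion of (b) is clear.

\medskip
For the induction we need one more inequality. Let $P$ be a piece with $|P|\ge2$ for which the lemma holds, and let $S\subseteq P$ be nonempty. Put $\sigma=|S|/|P|$. If $P$ is a cluster, let $\chi$ be the probability that $S$ contains at least one of the first two elements. If $P$ is compound, let $\chi=1$. Then $\sigma\le\chi\le1$, and
\begin{equation}\label{aux}
g(S)\ge\sigma\,(f(P)-3)+\chi.
\end{equation}
For compound $P$ this follows from (b) if $|S|\ge2$, and from $g(S)=\frac{k-3}2+1$ if $|S|=1$. For a cluster, $\chi=\frac{2s}j-\frac{s(s-1)}{j(j-1)}$, and the difference of the two sides is
$$s(j-s)\Big(\frac12-\frac{j+s-2}{j(j-1)}\Big).$$
This vanishes for $s=j$. It is nonnegative for $s<j$ because $(j-2)(j-3)\ge0$.

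\medskip\noindent\textbf{case 2)} $P=P_1\sqcup P_2$ with $|P_1|,|P_2|\ge2$. Keep the weightings of the parts, and put $f_i=f(P_i)$. In the order of $P$, let $v_1',v_1,v_2,v_2'$ be the four consecutive elements at the junction, with $v_i,v_i'\in P_i$. Give a pair in $P_1\times P_2$ the weight
$$\Pr\big(\text{the pair is one of }v_1v_2,\ v_1'v_2,\ v_1v_2'\big)+\frac{f_1+f_2-k-3}{|P_1||P_2|}.$$
These weights add up to $f_1+f_2-k$, so (a) holds.

If $S$ lies in one part, (b) holds by induction. Suppose that both sets $S_i=S\cap P_i$ are nonempty. Count the three pairs above which lie in $S$, and subtract the number of the triples $v_1'v_1v_2$, $v_1v_2v_2'$ which lie in $S$. The result is at most $1$, and it is $0$ unless $S$ meets both $\{v_1,v_1'\}$ and $\{v_2,v_2'\}$. Hence
$$g(S)\ge g(S_1)+g(S_2)-\sigma_1\sigma_2(f_1+f_2-k-3)-\chi_1\chi_2.$$
If $|S|\ge3$, say with $|S_2|\ge2$, we apply \eqref{aux} to $g(S_1)$ and to $\sigma_1g(S_2)$, and obtain
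\begin{align*}
g(S)-(k-2)\ge{}&(1-\sigma_1)\big(g(S_2)-(k-2)\big)\\
&+\sigma_1(1-\sigma_2)(f_1-k)+(\chi_1-\sigma_1)(1-\chi_2)\ \ge\ 0.
\end{align*}
Equality forces $S_1=P_1$ or $g(S_2)=k-2$. Since either part may come last, (b) follows.

If $S$ is a pair, then $g(S)=k-1-w(S)$, and we show that $w(S)<1$. If both parts are clusters, the new weights are all equal, and
$$|P_1||P_2|-(f_1+f_2-k)=k-\varphi(|P|)>0.$$
If one part, say $P_2$, is compound, the first term of $w(S)$ is at most $1/2$. The second is less than $t/|P_2|\le1/2$, since $f_2=k$ and $f_1\le t|P_1|$.

\medskip\noindent\textbf{case 3)} $P=\{v\}\sqcup P_2$. Then $|P_2|\ge k$ and $f(P_2)=k$. With $v_2,v_2'$ as before, give the pair $vi$ the weight $\Pr(i\in\{v_2,v_2'\})+(t-2)/|P_2|$. These weights add up to $t$, which gives (a). Each is less than $1$, which gives (b) for the new pairs. For $S_2\subseteq P_2$, the same count of pairs and triples shows that
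$$g(S_2\cup\{v\})\ge g(S_2)+(t-1)-(t-2)-1=g(S_2),$$
and (b) follows by induction.
\end{proof}

\begin{proof}[Proof of Proposition \ref{key}]
We verify the hypothesis of Proposition \ref{crit} at $y$. By \eqref{cut}, a weighting of $[n]$ with all degrees $2t$ gives
\begin{equation}\label{rep}
W_k\sim_\IQ\sum_{D_I\subset E}(f(I)-k)D_I.
\end{equation}
For the constant weighting each coefficient is at least $1-\frac{k+1}{n-1}>0$. So $E$ supports an effective ample divisor. It suffices to find $F$ and $\Theta$ supported on $E$, with $F$ missing $y$, such that $F-\Theta$ has a positive coefficient on every component of $E$.

\medskip\noindent\emph{The random choices.}
Weight $A$ and $C$ by Lemma \ref{piece}. In type II, lower the weights on $J_1\times J_2$ equally, by a total of $\varphi(|C|)-k\ge0$; this preserves (b). Now $f(A)=f(C)$ in both types. We call the common value $\lambda$, so that $\lambda=k$ in type I.

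Let $a_1,\dots,a_p$ and $c_1,\dots,c_q$ be the random orders of $A$ and $C$. We also choose elements $a\in A$ and $c\in C$.
\begin{itemize}
\item In type I, $a$ is uniform among the $k$ elements $a_1,\dots,a_{k-2},a_{p-1},a_p$, and $c$ is chosen from $C$ in the same way.
\item In type II, $a$ is uniform in $A$, and $c=c_1$.
\end{itemize}
The choices made in $A$ are independent of those made in $C$.

For a split $I|I^c$, let $S\subseteq A$ be the set of elements separated from $c$, and $T\subseteq C$ the set of elements separated from $a$. Let $\delta$ be $1$ if $a$ and $c$ are separated and $0$ otherwise. Let $e_i$ be the indicator of $\{a_i,a_{i+1}\}\subseteq S$, and $e_j'$ that of $\{c_j,c_{j+1}\}\subseteq T$. Observe that $S$ is independent of the choices in $A$, and $T$ is independent of the choices in $C$.

\medskip\noindent\emph{The divisor $F$.}
Extend the weighting of $A$ to $A\cup\{c\}$ so that each element of $A$ has degree $2t$. Then $c$ has degree $2\lambda$. Extend the weighting of $C$ to $C\cup\{a\}$ likewise. Add the two, and subtract $2\lambda$ from the pair $ac$. The result is a weighting of $[n]$ with all degrees $2t$, for which
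\begin{equation}\label{glue}
f(I)=f(S)+f(T)-\lambda\delta.
\end{equation}
Let $F$ be the expectation of the divisor \eqref{rep}. The weights inside $A$ and inside $C$ have not changed, so by (a) the components of $E$ through $y$ have coefficient zero in $F$.

\medskip\noindent\emph{The divisor $\Theta$.}
Place the marked points at $x_i\in\IP^1$ with $x_a=0$ and $x_c=\infty$. The remaining $x_i$ are homogeneous coordinates on Kapranov's model $\IP^{n-3}$ of $\mo$. Put
$$z_i=x_{a_{i+1}}-x_{a_i}\quad(1\le i<p),\qquad z_j'=x_{c_{j+1}}^{-1}-x_{c_j}^{-1}\quad(1\le j<q).$$
Let $u$ consist of the $n-3$ functions $z_{i+1}/z_i$, $z'_{j+1}/z'_j$ and $z_1z_1'$. They recover the $x_i$ up to scale and define an open immersion of $M_{0,n}$ into $\mathbb G_m^{n-3}$. So $\Theta_u$ is supported on $E$. We let $\Theta=\IE\,\Theta_u$.

If $c\notin I$, the order along $D_I$ is the order along the linear subspace of $\IP^{n-3}$ on which the points of $I$ coincide. Thus $z_i$ has order $e_i$, and $z_j'$ has order $e_j'-\delta$. Also
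$$\eta_u=\pm\,\omega\Big/\Big(\prod z_i\prod z_j'\prod_{l\in C\setminus\{c\}}x_l^2\Big),$$
where $\omega$ is the standard homogeneous volume form, of order $|I|-2$. If $\delta=0$, then $|I|=|S|+|T|$ and the last product has order $0$. If $\delta=1$, then $|I|=|S|+q-|T|$ and the last product has order $2(q-|T|)$. Write $\run(S)=|S|-\sum e_i$ for the number of maximal runs of consecutive elements in $S$, and similarly for $T$. In both cases the coefficient of $D_I$ in $\Theta_u$ is
\begin{equation}\label{theta}
\begin{split}
&\run(S)+\run(T)-2-\delta\\
&\qquad+\tfrac12\Big(\sum|e_{i+1}-e_i|+\sum|e'_{j+1}-e'_j|+|e_1+e_1'-\delta|\Big).
\end{split}
\end{equation}
We have the identities
\begin{align*}
\run(S)+\tfrac12\sum|e_{i+1}-e_i|&=|S|-\tau(S)-\tfrac12(e_1+e_{p-1}),\\
|e_1+e_1'-\delta|&=e_1+e_1'+\delta-2\delta\max(e_1,e_1').
\end{align*}
Together with \eqref{glue}, they show that the coefficient of $D_I$ in $F-\Theta$ is $\IE\,G$, where
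$$G=\hat g(S)+\hat g(T)-(k-2)-(\lambda-\tfrac12)\delta+\tfrac12(e_{p-1}+e'_{q-1})+\delta\max(e_1,e_1').$$

It remains to prove that $\IE\,G>0$. We will use the following consequence of (b): for a fixed $S\subseteq A$ with $|S|\ge2$,
\begin{equation}\label{strict}
\IE\big(\hat g(S)-(k-2)+\tfrac12e_{p-1}\big)>0.
\end{equation}

\medskip\noindent\textbf{case 1)} One side of the split lies in $A$ or in $C$. The two situations are symmetric, so let $I\subseteq A$. Then $S=I$. Either $\delta=0$ and $T=\emptyset$, or $\delta=1$ and $T=C$, with $\hat g(C)=\lambda-2$. In both events $G=\hat g(I)-(k-2)+\frac12e_{p-1}$, and \eqref{strict} applies.

\medskip
In the other cases both sides meet $A$ and $C$, so $S$ and $T$ are nonempty.

\medskip\noindent\textbf{case 2)} Type I. We have $2G\ge\gamma_A+\gamma_C$, where
$$\gamma_A=2\hat g(S)-(k-2)-(k-\tfrac12)\delta+e_{p-1}+\delta e_1$$
and $\gamma_C$ is defined symmetrically. Condition on $c$, so that $S$ is fixed and $\delta$ is the indicator of $a\in S$. If $|S|=1$, then $\IE\gamma_A\ge1-(k-\frac12)/k>0$. If $|S|\ge2$, let $\mu$ be the probability that $a\notin S$, given the order of $A$. Then $\mu\ge(2-e_1-e_{p-1})/k$, and (b) gives
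$$\IE\gamma_A\ge\IE\Big(-\tfrac32+e_1+e_{p-1}+(k-\tfrac12-e_1)\mu\Big).$$
For $(e_1,e_{p-1})=(0,0),(1,0),(0,1),(1,1)$, the quantity in parentheses is at least
$$\tfrac12-\tfrac1k,\qquad\tfrac12-\tfrac3{2k},\qquad\tfrac12-\tfrac1{2k},\qquad\tfrac12$$
respectively. All four are positive since $k\ge4$. The same argument applies to $\gamma_C$.

\medskip\noindent\textbf{case 3)} Type II, and both sides have more than $k$ elements. The side not containing $c$ has at most $k-1$ elements in $C$, so $|S|\ge2$. Since $c=c_1$, we have $\delta e_1'=e_1'$, and hence
$$G\ge\Big(\hat g(S)-(k-2)+\tfrac12e_{p-1}\Big)+\Big(\hat g(T)-(\lambda-\tfrac12)\delta+\tfrac12e'_{q-1}+e_1'\Big).$$
The first term has positive expectation by \eqref{strict}. For the second, condition on $a$ and put $s=|T|<q$. Its expectation is
$$g(T)-\big(\varphi(q)-\tfrac12\big)\frac sq+\frac{3s(s-1)}{2q(q-1)}
=s(q-s)\Big(\frac12-\frac{q+s-3/2}{q(q-1)}\Big).$$
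This is nonnegative, because $q(q-1)\ge4q-5$ for $q\ge4$.

\medskip\noindent\textbf{case 4)} Type II, and $I=\{i,l\}$ with $l\in C$ and, say, $i\in J_1$. Here we estimate $F$ and $\Theta$ separately. Put $j_1=|J_1|$ and $j_2=|J_2|$. The expected weighting is invariant under permutations of each cluster, and its total on $J_1\times C$ is $\varphi(j_1)+\varphi(q)-\varphi(j_2)$. So the coefficient of $D_I$ in $F$ is
$$1-\frac{\varphi(j_1)+\varphi(q)-\varphi(j_2)}{j_1q}=\frac{(n-2j_2)(n-k-2)}{2j_1q}\ge\frac12,$$
since $n-2j_2\ge j_1$ and $n-k-2\ge k\ge q$.

Now consider \eqref{theta}. If $a\ne i$ and $c\ne l$, it is $0$. If $a\ne i$ and $c=l$, then $S=A\setminus\{i\}$, $T=\{l\}$ and $\delta=1$. The sequence $1,e_1,\dots,e_{p-1}$ changes value at most twice, so \eqref{theta} is at most $1$. The same holds if $a=i$ and $c\ne l$. If $a=i$ and $c=l$, then $S=A\setminus\{a\}$, $T=C\setminus\{c_1\}$ and $\delta=0$, and \eqref{theta} is at most $1+\frac12(2+1+1)=3$. The coefficient of $D_I$ in $\Theta$ is therefore at most
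$$\frac1p+\frac1q+\frac1{pq}\le\frac16+\frac14+\frac1{24}<\frac12.$$
This proves the proposition.
\end{proof}

\section{The Remaining Ranges}

Parts 1 and 2 of the main theorem are clear for $\M_{0,4}=\IP^1$, so let $n\ge5$. The intervals with $k\le3$ can be handled on $\mo$ itself.

\begin{proposition}\label{small}
The divisor $2K+D$ is diagonal on $\mo$.
\end{proposition}

\begin{proof}
Put $\kappa=K+D$ and fix $y\in\mo$. Forgetting a point on an end component of the curve is a smooth morphism at $y$. After relabelling, we may therefore assume that each map in the tower $\mo\to\M_{0,n-1}\to\dots\to\M_{0,3}$ is smooth at the image of $y$. By [KT, section 2], $\kappa$ is the sum of the pullbacks of the classes $\psi_i$ on $\M_{0,i}$, for $4\le i\le n$. Moreover $|\psi_i|$ is free and embeds the fibres of $\M_{0,i}\to\M_{0,i-1}$. So for general sections $s_i,t_i$ of $\psi_i$, the functions $s_i/t_i$ are \'etale coordinates at $y$. The divisor
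$$B_0=\sum_i\{s_it_i'=t_is_i'\}\sim\kappa^{(2)}$$
has simple normal crossings near $(y,y)$, where its $n-3$ branches meet in $\Delta$.

We perturb $B_0$ to gain ampleness. For a triple of marked points, the cross-ratios with the other points give $n-3$ morphisms $\mo\to\IP^1$, which are coordinates on $M_{0,n}$. Add up the corresponding pullbacks of the diagonal of $\IP^1\times\IP^1$, and average over all triples. The resulting divisor is log canonical at the generic point of $\Delta$ and has multiplicity $n-3$ there. Its class is $N^{(2)}$, where
$$N=\frac{n-3}3\sum_j\frac{\binom j2\binom{n-j}2}{\binom n4}D_j,
\qquad\text{while}\qquad
\kappa=\sum_j\frac{(j-1)(n-j-1)}{n-1}D_j.$$
The ratio of the coefficients of $D_j$ is $\frac{2j(n-j)}{n(n-2)}\le\frac56$. Adding boundary divisors, we get an effective $B_1\sim_\IQ\frac56\kappa^{(2)}$ with the same behavior at the generic point of $\Delta$.

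Put $B=(1-\epsilon)B_0+\epsilon B_1$. On a log resolution of $B_0+B_1$, consider the exceptional divisors and strict transforms whose centers contain $(y,y)$. If one of them has discrepancy $-1$ for $B_0$, its center is a stratum of $B_0$ and so contains $\Delta$. Its discrepancy for $B_1$ is then at least $-1$. Hence $B$ is log canonical near $(y,y)$ for small rational $\epsilon>0$. It has multiplicity $n-3$ along $\Delta$, and $\kappa^{(2)}-B\sim_\IQ\frac\epsilon6\kappa^{(2)}$ is ample.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}, parts 1 and 2]
We divide the range of $\alpha$ into three parts.

\medskip\noindent\textbf{case 1)} $\frac2{\lfloor n/2\rfloor+1}<\alpha<1$. Take $k$, $Y$ and $L$ as in section 3. If $k\ge4$, part 1 follows from Proposition \ref{key} and Corollary \ref{red}. If $k=3$, then $\rho^*W_3=2K+D$ by Theorem \ref{known}, so $\rho^*L-(2K+D)$ is nef by \eqref{dec}. If $k\le2$, then
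$$L-(2K+D)=(2b-m)(K+D)+(m-b-1)(2K+D).$$
This is nef, since $2K+D$ is trivial for $n=5$ and a limit of ample classes for $n\ge6$. So for $k\le3$, part 1 follows from Proposition \ref{small} and Lemma \ref{gen}.

As $L$ is ample on $Y$, it is now very ample and gives a projectively normal embedding. The pair $(Y,\alpha E)$ is klt by Theorem \ref{known}. For $r\ge1$, the divisor $rL-(K_Y+\alpha E)=(rm-1)(K_Y+\alpha E)$ is ample, because $m\ge2$. Thus $H^i(Y,rL)=0$ for $0<i<n-3$ and all integers $r$: we use Kawamata--Viehweg vanishing for $r>0$, rationality of $Y$ for $r=0$, and Kodaira vanishing for $r<0$. Hence the ring is Cohen--Macaulay.

\medskip\noindent\textbf{case 2)} $\alpha\le\frac2{\lfloor n/2\rfloor+1}$. An $m$-canonical form on $M_{0,n}$ with poles of order at most $b$ along $D_2$ is the same thing as an $SL_2$-invariant form
$$Q(x)\,(dx_1\cdots dx_n)^m\Big/\prod_{i<j}(x_i-x_j)^b,$$
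where $Q$ is an invariant section of $\mathcal O(e,\dots,e)$ on $(\IP^1)^n$, with $e=(n-1)b-2m$. Its order along $D_j$ is at least $m(j-2)-b\binom j2$. This is at least $-b$ for $2\le j\le n/2$, so there are no further conditions. Thus $R_n(m,b)$ is the ring of invariants of $n$ points with weights $(e,\dots,e)$. If $e\le0$ there is nothing to prove. Otherwise the total weight $ne$ is even, and the ring is generated in degree one by Kempe's theorem [HMSV, Theorem 2.3]. It is Cohen--Macaulay by the Hochster--Roberts theorem, and the linear system defines the usual morphism $\mo\to\git$.

\medskip\noindent\textbf{case 3)} $1\le\alpha\le2$. We use [EFL, Corollary 1.1]: on the wonderful variety of a hyperplane arrangement, the line bundle attached to a lattice generalized permutohedron has a Cohen--Macaulay section ring generated in degree one. Put $x_n=\infty$. The wonderful variety of the arrangement $\{x_i=x_j\}$ maps birationally onto $\mo$. Now
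$$mK+bD=(2m-b)\kappa+(b-m)\psi.$$
Write $\kappa$ as a sum of pulled back $\psi$-classes as above, using a tower which never forgets the point $n$. Then $mK+bD$ is a sum of free classes. Each is spanned either by all the forms $x_i-x_j$ (for $\psi_n$), or by the functions $1/(x_i-x_j)$ with $i$ fixed and $j$ in a subset. These classes are attached to coordinate simplices or their negatives. A Minkowski sum of such polytopes is a generalized permutohedron, so the cited result applies. For $\alpha=1$ the divisor is ample, which gives part 2.
\end{proof}

\section{Coefficients Greater Than Two}

For $\alpha>2$ the ring has a base locus along which the asymptotic order of vanishing has a large denominator.

\begin{proof}[Proof of Theorem \ref{main}, part 3]
Put $h=b-2m>0$, so that $L=mK+bD=m\psi+hD$. Let $q=2\lfloor n/4\rfloor\ge4$, and partition $[n]$ into blocks $I_1,\dots,I_q$ of size at least two. Let $Z=\bigcap_lD_{I_l}$ and $\theta=h(q-2)^2/q$.

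We first show that a nonzero section of $rL$ has order $\nu\ge r\theta$ along $Z$. Fixing general moduli for the $q$ tails gives a copy of $\M_{0,q}$ in $Z$, whose classes we denote by $D'$, $\psi_l'$ and $\psi'=\sum\psi_l'$. On it $L$ restricts to $h(D'-\psi')$, and the conormal bundle of $Z$ restricts to $\bigoplus\psi_l'$. The leading term of the section shows that $rh(D'-\psi')+\sum\nu_l\psi_l'$ is effective for some $\nu_l$ with sum $\nu$. Averaging over $S_q$, we find that
$$rhD'+(\nu/q-rh)\psi'$$
is effective. The classes $D_j'$ are independent and generate the symmetric effective cone [KeM, Theorem 1.3], and $\psi'=\sum\frac{j(q-j)}{q-1}D_j'$. The coefficient of $D'_{q/2}$ gives
$$rh+\Big(\frac\nu q-rh\Big)\frac{q^2}{4(q-1)}\ge0,$$
which is the inequality $\nu\ge r\theta$.

Next we show that equality occurs in some degree. Spread a total weight of $-8h/q^2$ evenly over the pairs joining any two given blocks. Give the pairs inside each block the constant positive weight which makes all degrees $2m$. The contribution of the negative weights to $f(I)$ is affine in each of the fractions $|I\cap I_l|/|I_l|$. It is therefore smallest at a union of blocks, where it is at least $-h$. By \eqref{cut}, $\sum(f(I)+h)D_I$ is an effective $\IQ$-divisor of class $L$. Its coefficient on each $D_{I_l}$ is $h-4h(q-1)/q^2=\theta/q$, so its order along $Z$ is $\theta$.

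Write a section with $\nu=r\theta$ and $r>0$ as a polynomial in homogeneous generators of positive degree. Some monomial attains the bound, and then so does each of its factors. So there is a generator whose degree $r'$ makes $r'\theta=r'h(q-4)+4r'h/q$ an integer. This forces $r'\ge q/(4h)$.
\end{proof}

\begin{remark}
The main theorem concerns generators, and we do not determine the relations. They need not be quadratic as they are for $\alpha=1$, since $R_6(2,1)$ is the coordinate ring of the Segre cubic. Our use of Theorem \ref{van} also confines the proof to characteristic zero.
\end{remark}

\section{References}
\begingroup
\setlength{\parindent}{0pt}\setlength{\parskip}{5pt}

[AS] V. Alexeev, D. Swinarski, \emph{Nef divisors on $\mo$ from GIT}, arXiv:0812.0778.

[Am] F. Ambro, \emph{Quasi-log varieties}, Proc. Steklov Inst. Math. 240 (2003), 214--233.

[BL] P. Bangere, J. Lacini, \emph{Syzygies of adjoint linear series on projective varieties}, arXiv:2302.02517.

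[BEL] A. Bertram, L. Ein, R. Lazarsfeld, \emph{Vanishing theorems, a theorem of Severi, and the equations defining projective varieties}, J. Amer. Math. Soc. 4 (1991), 587--602.

[EL] L. Ein, R. Lazarsfeld, \emph{Syzygies and Koszul cohomology of smooth projective varieties of arbitrary dimension}, Invent. Math. 111 (1993), 51--67.

[EFL] C. Eur, A. Fink, M. Larson, \emph{Vanishing theorems for combinatorial geometries}, arXiv:2510.05207.

[Fe1] M. Fedorchuk, \emph{Moduli of weighted pointed stable curves and log canonical models of $\M_{g,n}$}, Math. Res. Lett. 18 (2011), 663--675.

[Fe2] M. Fedorchuk, \emph{Semiampleness criteria for divisors on $\mo$}, arXiv:1407.7839.

[FS] M. Fedorchuk, D. Smyth, \emph{Ample divisors on moduli spaces of pointed rational curves}, J. Algebraic Geom. 20 (2011), 599--629.

[Fu] O. Fujino, \emph{Foundations of the minimal model program}, MSJ Memoirs 35, Mathematical Society of Japan, 2017.

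[Ha] B. Hassett, \emph{Moduli spaces of weighted pointed stable curves}, Adv. Math. 173 (2003), 316--352.

[HH] B. Hassett, D. Hyeon, \emph{Log canonical models for the moduli space of curves: the first divisorial contraction}, Trans. Amer. Math. Soc. 361 (2009), 4471--4489.

[HMSV] B. Howard, J. Millson, A. Snowden, R. Vakil, \emph{The equations for the moduli space of $n$ points on the line}, Duke Math. J. 146 (2009), 175--226.

[HT] J.-M. Hwang, W.-K. To, \emph{Buser--Sarnak invariant and projective normality of abelian varieties}, arXiv:1003.0742.

[KeM] S. Keel, J. McKernan, \emph{Contractible extremal rays on $\mo$}, arXiv:alg-geom/9607009.

[KT] S. Keel, J. Tevelev, \emph{Equations for $\mo$}, Internat. J. Math. 20 (2009), 1159--1184.

[KiM] Y.-H. Kiem, H.-B. Moon, \emph{Moduli spaces of weighted pointed stable rational curves via GIT}, Osaka J. Math. 48 (2011), 1115--1140.

[LPP] R. Lazarsfeld, G. Pareschi, M. Popa, \emph{Local positivity, multiplier ideals, and syzygies of abelian varieties}, Algebra Number Theory 5 (2011), 185--196.

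[Mo] H.-B. Moon, \emph{Log canonical models for the moduli space of pointed stable rational curves}, arXiv:1101.1166.

[Si] M. Simpson, \emph{On log canonical models of the moduli space of stable pointed curves}, arXiv:0709.4037.

\endgroup
\end{document}
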